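\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}
\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\cF{\mathcal F}\def\cH{\mathcal H}\def\T{\mathsf T}\def\ee{\mathrm e}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.} }

\title{Sharp small-diffusion asymptotics of the quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_0(\kappa)$ be the quenched Lyapunov exponent of the equation $\partial u/\partial t=\kappa\Delta u+\gamma\xi u$ on $\Z^d$, where $\xi$ is a stationary space-time random field with mean $\rho$, and put $L=\log(1/\kappa)$. G\"artner, den Hollander and Maillard placed $\lambda_0(\kappa)-\rho\gamma$ between the orders $1/L$ and $(\log L)/L$ as $\kappa\downarrow0$, and asked when the two bounds can be made to match. Their upper bound does not apply to their three main examples: independent simple random walks, the symmetric exclusion process and the voter model.

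For general $\xi$ we obtain the upper bound $O(1/L)$ under a weaker hypothesis than theirs, and the exact constant under a mixing condition. We then find the exact asymptotics for the three nearest-neighbor dynamics in every dimension. It is $C/L$, except for independent walks and exclusion in $d=1$ and for the voter model in $d=3$, where it is $C(\log L)^{3/2}/L$. In each case $C$ is identified through a Gaussian variational problem.
\end{abstract}

\section{Introduction}

The model is set up in Section~\ref{S1.1} and the quantities of interest in Section~\ref{S1.2}. Earlier work is reviewed in Section~\ref{S1.3}. The results are stated in Section~\ref{S1.4} and discussed in Section~\ref{S1.5}.

\subsection{Parabolic Anderson model}\label{S1.1}

For $\kappa,\gamma\in(0,\infty)$, consider the Cauchy problem
\begin{equation}\label{pam}
\frac{\partial}{\partial t}u(x,t)=\kappa\Delta u(x,t)+\gamma\xi(x,t)u(x,t),\qquad u(x,0)=\delta_0(x),\qquad x\in\Z^d,\ t\ge0,
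\end{equation}
where $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$. We adopt the standing assumptions of G\"artner, den Hollander and Maillard~\cite{GHM}. The real-valued field $\xi$, extended to negative times, is stationary under the space-time shifts $\theta_{x,t}$ and ergodic in time. It has a finite mean $\rho$, and $\EE\log u(0,t)$ grows at most linearly in $t$ for all $\kappa,\gamma$. We write
\[
\xi_t=\xi(\cdot,t),\qquad \cF_t=\sigma(\xi_s\colon s\le t),\qquad \bar\xi=\xi-\rho,\qquad I(x,t)=\int_0^t\bar\xi(x,s)\,ds .
\]

The following three dynamics satisfy these assumptions (see \cite[Section 1.5]{GHM}).
\begin{itemize}
\item[(1)] \emph{Independent simple random walks} (ISRW). Each particle jumps to each neighboring site at rate $1/2d$. The law of $\xi_0$ is the Poisson product measure with density $\rho>0$.
\item[(2)] \emph{Symmetric exclusion process} (SEP). The rates are the same, but jumps to occupied sites are suppressed. The law of $\xi_0$ is the Bernoulli product measure with density $\rho\in(0,1)$.
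\item[(3)] \emph{Symmetric voter model} (SVM), $d\ge3$. Each site copies the opinion, $0$ or $1$, of each neighbor at rate $1/2d$. The law of $\xi_0$ is the extremal equilibrium with density $\rho\in(0,1)$. No such equilibrium exists for $d\le2$.
\end{itemize}
Let $p_s$ be the transition kernel of rate-$1$ simple random walk, $P_s$ its semigroup, and $G_d=\int_0^\infty p_s(0)\,ds$. Put
\begin{equation}\label{par}
(\chi,b)=\begin{cases}(\rho,\,1),&\text{ISRW},\\ (\rho(1-\rho),\,1),&\text{SEP},\\ (\rho(1-\rho)/G_d,\,2),&\text{SVM},\end{cases}
\qquad d_*=d+2-2b\ge1 .
\end{equation}

Throughout, $\|\cdot\|$ is the $\ell^1$-norm and $|\cdot|$ the Euclidean norm on $\R^d$. The letter $C$ denotes a finite constant that may change from line to line.

\subsection{Lyapunov exponent and last-passage constants}\label{S1.2}

Write $H_t(\omega)=\int_0^t\bar\xi(\omega(s),s)\,ds$, and let $X^\kappa$ be the random walk with generator $\kappa\Delta$. The Feynman--Kac formula and time reversal give
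\begin{equation}\label{FK}
u(0,t)=\ee^{\rho\gamma t}\,{\rm E}_0\big(\ee^{\gamma H_t(X^\kappa)};\,X^\kappa(t)=0\big).
\end{equation}
By \cite[Theorems 1.1--1.2]{GHM}, the \emph{quenched Lyapunov exponent}
\[
\lambda_0(\kappa)=\lim_{t\to\infty}\frac1t\log u(0,t)
\]
exists a.s.\ and in mean, and lies in $(\rho\gamma,\infty)$. Its asymptotics will be expressed through two Gaussian problems.

A \emph{path} is a right-continuous step function $\omega\colon\R\to\Z^d$. Its \emph{length} is the sum of the $\ell^1$-norms of its jumps. Let $\Pi_t(N)$ be the set of paths of length at most $N$ that vanish outside $[0,t)$. For $t\in\tau\N$, let $\Pi^\tau_t(N)$ consist of those that jump only at times in $\tau\Z$.

Call $R$ a \emph{variogram} if there are jointly Gaussian Brownian motions $B(x,\cdot)$, $x\in\Z^d$, with jointly independent increments in time, such that $\EE[B(x,t)-B(y,t)]^2=tR(x-y)$. Put $B(\omega)=\int_0^tB(\omega(s),ds)$ and
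\begin{equation}\label{alpha}
\alpha(R)=\lim_{t\to\infty}\frac1t\,\EE\sup_{\omega\in\Pi_t(t)}B(\omega).
\end{equation}
By superadditivity the limit is also the supremum over $t$, so it is positive unless $R\equiv0$. By Brownian scaling, replacing $\Pi_t(t)$ by $\Pi_t(vt)$ turns the limit into $\alpha(R)\sqrt v$.

For the second problem, let $\cH_n$ be the set of continuous $h\colon[0,1]\to\R^d$ with $h(0)=h(1)=0$ that are affine on each dyadic interval of length $2^{-n}$. Let $W$ be the centered Gaussian process, indexed by bounded measurable functions, with $W(0)=0$ and $\EE[W(h)-W(h')]^2=\int_0^1|h-h'|$. Put
\begin{equation}\label{Gamma}
\Gamma_n=\EE\sup_{h\in\cH_n}\Big[n^{-3/4}W(h)-\int_0^1\|\dot h\|\Big].
\end{equation}

\subsection{Literature}\label{S1.3}

From now on $L=\log(1/\kappa)$.

\subsubsection{White noise}

For Gaussian $\xi$ that is white in time, Carmona and Molchanov~\cite{CM} obtained a lower bound of order $1/L$ and an upper bound of order $(\log L)/L$. The factor $\log L$ was removed by Carmona, Molchanov and Viens~\cite{CMV}. Carmona, Koralov and Molchanov~\cite{CKM} and Cranston, Mountford and Shiga~\cite{CMS} identified the limit of $L\lambda_0(\kappa)$ through \eqref{alpha}. Our reduction to a last-passage problem follows their idea.

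\subsubsection{Interacting particle systems}

For fields that are correlated in time, \cite[Theorem 1.3]{GHM} gives $\lambda_0(\kappa)-\rho\gamma\ge c/L$ under a noisiness condition, which is checked there for ISRW and SEP. The same theorem gives the upper bound $O((\log L)/L)$ for Markov fields that are bounded from above and satisfy
\begin{equation}\label{old}
\sup_\eta\EE_\eta\,\ee^{z I(0,t)}\le \ee^{cz^2t}\qquad\forall\,z,t>0,
\end{equation}
and the bound $O(L^{-1/6})$ under a weaker uniform condition. Both uniform conditions fail for the three dynamics. Closing the gap is among the open problems in \cite[Section 1.5]{GHM}.

Erhard, den Hollander and Maillard~\cite{EHM1} proved continuity of $\lambda_0$ at $0$, without a rate, for a class that includes ISRW and SEP in $d\ge3$. They again raised the question of the scaling behavior. Their paper \cite{EHM2} treats $\kappa\to\infty$. Both papers build on the multiscale analysis of Kesten and Sidoravicius~\cite{KS}. We know of no earlier upper bound with a rate as $\kappa\downarrow0$ for any of the three dynamics.

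\subsubsection{Curves in a Brownian potential}

For $d=1$, $W(h)$ is the integral of planar white noise over the signed subgraph of $h$. The exponent $3/4$ in \eqref{Gamma} goes back to the matching theorem of Leighton and Shor~\cite{LS}; see also Talagrand~\cite{Tal}, Ding and Wirth~\cite{DW}, and Dembin, Elboim and Peled~\cite{DEP}. Refining work with Wagner~\cite{OPW}, Otto and Palmieri~\cite[Theorem 1]{OP} proved that, for $d=1$,
\begin{equation}\label{astar}
a^*=\lim_{n\to\infty}\frac1{n\log2}\,\EE\sup_{h\in\cH_n}\Big[W(h)-\frac12\int_0^1\dot h^2\Big]\quad\text{exists and lies in }(0,\infty).
\end{equation}
Cheng, Otto and Palmieri~\cite{COP} deduced the sharp constant for closed planar curves with the rotation-invariant perimeter as cost. The cost in \eqref{Gamma} is neither quadratic nor rotation-invariant, and we also need $d=3$.

\subsection{Main results}\label{S1.4}

The first theorem concerns general $\xi$. It uses the following conditions, in which $\|\cdot\|_\infty$ is the essential supremum and $Q$ is some function on $\Z^d$:
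\begin{gather}
\sup_{t>0}\Big\|\EE\Big(\big[t^{-1/2}I(0,t)^+\big]^{3d+6}\,\Big|\,\cF_0\Big)\Big\|_\infty<\infty,\label{mom}\\
\lim_{t\to\infty}\Big\{t^{-1/2}\big\|\EE(I(0,t)\mid\cF_0)\big\|_\infty+\sup_{x\in\Z^d}\big\|t^{-1}\EE(I(0,t)I(x,t)\mid\cF_0)-Q(x)\big\|_\infty\Big\}=0.\label{mix}
\end{gather}

\begin{theorem}\label{th1}
(i) If $\xi$ satisfies \eqref{mom}, then
\[
\limsup_{\kappa\downarrow0}\,\log(1/\kappa)\,[\lambda_0(\kappa)-\rho\gamma]<\infty .
\]
(ii) If $\xi$ is bounded, both $\xi$ and $-\xi$ satisfy \eqref{mom}, and \eqref{mix} holds, then
\begin{equation}\label{reg}
\lim_{\kappa\downarrow0}\,\log(1/\kappa)\,[\lambda_0(\kappa)-\rho\gamma]=\tfrac14\gamma^2\alpha(R)^2<\infty
\end{equation}
with $R(x)=2[Q(0)-Q(x)]$.
\end{theorem}

The other two theorems cover the three dynamics in all dimensions.

\begin{theorem}\label{th2}
For ISRW and SEP in $d\ge2$, and for SVM in $d\ge4$, \eqref{reg} holds with
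\begin{equation}\label{R}
R(x)=4\chi\int_0^\infty s^{b-1}[p_s(0)-p_s(x)]\,ds,
\end{equation}
and the limit is strictly positive.
\end{theorem}

\begin{theorem}\label{th3}
(i) For every $d\ge1$ the limit $\Gamma(d)=\lim_{n\to\infty}\Gamma_n$ exists and lies in $(0,\infty)$. Moreover,
\[
\Gamma(1)=2\varpi\Big(\frac{a^*\log2}3\Big)^{3/2},\qquad\text{where}\quad\varpi=2\int_0^1\frac{dy}{\sqrt{1-y^4}}
\]
is the lemniscate constant.\\
(ii) In the cases not covered by Theorem~\ref{th2},
\[
\lim_{\kappa\downarrow0}\frac{\log(1/\kappa)}{[\log\log(1/\kappa)]^{3/2}}\,[\lambda_0(\kappa)-\rho\gamma]
=\begin{cases}8\varpi\,(2a^*/3)^{3/2}\,\chi\gamma^2,&\text{ISRW and SEP, }d=1,\\[3pt]
\frac{18}{\pi}\,(2/\log2)^{3/2}\,\Gamma(3)\,\chi\gamma^2,&\text{SVM, }d=3.\end{cases}
\]
\end{theorem}

Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~\ref{S2}, \ref{S3} and \ref{S4}, respectively.

\subsection{Discussion and open problems}\label{S1.5}

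{\bf 1.} Taking $z=t^{-1/2}$ shows that \eqref{old} implies \eqref{mom}, even if a constant factor is allowed on its right-hand side. (Such a factor is needed: without it, letting $z\downarrow0$ and then $t\downarrow0$ forces $\xi\equiv\rho$.) Thus Theorem~\ref{th1}(i) closes the gap in \cite[Theorem 1.3]{GHM}, and it requires neither the Markov property nor boundedness. Theorem~\ref{th3} shows that for ISRW and SEP in $d=1$ even the bound $O((\log L)/L)$ is false.

\step2 Theorem~\ref{th1}(ii) applies to translation-invariant spin-flip systems in the regime $M<\epsilon$, the example given in \cite{GHM}. By \cite[Theorems I.3.9 and I.4.1]{Lig}, $\EE(\bar\xi(0,s)\mid\cF_0)=O(\ee^{-cs})$ uniformly. So $I(0,t)$ is within bounded distance of a martingale with bounded increments, and \eqref{mom} follows for $\pm\xi$. By the same theorems, $\EE(\bar\xi(0,s)\bar\xi(x,s+r)\mid\cF_0)$ is within $O(\ee^{-c(s+r)})$ of its mean, which is $O(\ee^{-cr})$, uniformly in $x$. This gives \eqref{mix}.

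\step3 The dichotomy has a simple heuristic explanation. A jump of $X^\kappa$ costs about $L$. A path with $v$ jumps per unit time gains $(v\ell^{1-d_*})^{1/2}$ per unit time from density fluctuations on the spatial scale $\ell\le1/v$. For $d_*\ge2$ the lattice scale dominates. For $d_*=1$ all $n=\log_2(1/v)$ dyadic scales contribute equally. Their velocities add like independent variables, so each scale may use velocity $v/\sqrt n$, and the total gain is $\sqrt v\,n^{3/4}$. Optimizing over $v$ gives $(\log L)^{3/2}/L$.

\step4 The following problems are not settled here.
\begin{itemize}
\item Evaluate $a^*$, $\Gamma(3)$ or $\alpha(R)$.
\item Treat the three dynamics with other transition kernels, in particular long-range ones.
\item Find the rate of decay of $\lambda_0(\kappa)-\rho\gamma$ as $\kappa\to\infty$.
\end{itemize}

\section{Proof of Theorem~\ref{th1}}\label{S2}

Sections~\ref{S2.1}--\ref{S2.2} contain tools that are used for all three theorems. The two parts of Theorem~\ref{th1} are proved in Sections~\ref{S2.3}--\ref{S2.4}.

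\subsection{Sums along paths}\label{S2.1}

\begin{lemma}\label{skel}
Let $t,K\in\N$ and $0<N\le t$. To each $\omega\in\Pi^1_t(N)$ one can assign a skeleton $\omega^{[K]}\in\Pi_t^1(N)$, with $\|\omega-\omega^{[K]}\|<K$ at all times, such that the number of skeletons is at most
\[
\exp[C(N/K)\log(2Kt/N)].
\]
Moreover, $\omega^{[1]}=\omega$, and $\omega^{[K]}=0$ for $K>N$.
\end{lemma}

\begin{proof}
Write $\omega(j)=w_{i(j)}$ for $0\le j<t$, where $w$ is a nearest-neighbor walk from $0$ and $i(j)\le N$ is non-decreasing. Put $\omega^{[K]}(j)=w_{K\lfloor i(j)/K\rfloor}$. With $M=\lfloor N/K\rfloor$, there are at most $\binom{t+M}{M}$ choices for $j\mapsto\lfloor i(j)/K\rfloor$, and at most $(2K+1)^{dM}$ for $(w_{Kl})_{l\le M}$.
\end{proof}

For a measurable function $f$ of the environment and $q\ge1$, define
\begin{equation}\label{norm}
[f]_q^q=\sup_{t\in\N}\frac1t\,\EE\max_{\omega\in\Pi^1_t(t)}\sum_{j=0}^{t-1}|f|^q\circ\theta_{\omega(j),j}.
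\end{equation}
The quantity $[f]_q$ is non-decreasing in $|f|$ and in $q$. It obeys Minkowski's inequality, also for series and integrals. By stationarity it is invariant under shifts of $f$. Sampling a path at the times $j+r$, integrating over $r\in[0,1)$ and using H\"older's inequality, we get
\begin{equation}\label{exc}
\EE\sup_{\omega\in\Pi_t(t)}\ \sup_{E\subset[0,t],\,|E|\le\epsilon t}\ \int_E|f|\circ\theta_{\omega(s),s}\,ds\le t\,\epsilon^{1-1/q}[f]_q,\qquad t\in\N,\ 0<\epsilon\le1 .
\end{equation}

\begin{lemma}\label{key}
Let $q,s\ge1$. If $f$ is $\cF_0$-measurable and $\EE(|f|^{(d+2)q}\mid\cF_{-s})\le1$ a.s., then $[f]_q^q\le Cs$, where $C$ depends on $d$ only.
\end{lemma}

\begin{proof}
We may take $s\in\N$. Fix $z\ge1$, $K\in\N$ and a skeleton $y$ from Lemma~\ref{skel} with $N=t$. Let $\beta_j$ be the indicator that $|f|^q\circ\theta_{x,j}>z$ for some $x$ with $\|x-y(j)\|<K$. It is $\cF_j$-measurable, and
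\[
\EE(\beta_j\mid\cF_{j-s})\le\epsilon:=(2K)^dz^{-d-2}.
\]
H\"older's inequality over the residue classes modulo $s$ gives $\EE\exp[s^{-1}\sum_{j<t}\beta_j]\le\exp[2\epsilon t/s]$. Summing over $y$ and applying Jensen's inequality, we find
\[
\frac1t\,\EE\max_\omega\#\{j<t\colon|f|^q\circ\theta_{\omega(j),j}>z\}\le Cs\,\frac{\log 2K}K+2(2K)^dz^{-d-2}.
\]
For $K=\lceil z^{1+1/(d+1)}\rceil$ the right-hand side is at most $Csz^{-1-1/(d+1)}\log2z$. Integrate over $z\ge1$.
\end{proof}

The proof applies equally to stationary fields in discrete time. We also need two standard chaining bounds for the Gaussian problem \eqref{alpha}.

\begin{lemma}\label{gauss}
(i) If $R(x)\le\|x\|$ for all $x$, $t\in\tau\N$ and $v\tau\le1$, then
\[
\EE\sup_{\Pi_t(vt)}B\le\EE\max_{\Pi^\tau_t(vt)}B+Ctv\sqrt{\tau\log(2/v\tau)}.
\]
(ii) If $R(x)\le\|x\|^{1/2}$ for all $x$, then $\alpha(R)\le C$.
\end{lemma}

\begin{proof}
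The expected maximum of $M$ centered Gaussians with variance at most $V$ is at most $\sqrt{2V\log M}$.

(i) Let $\omega_k$ be $\omega$ sampled on the grid $2^{-k}\tau\Z$, so that $B(\omega_k)\to B(\omega)$. The variance of $B(\omega_{k+1})-B(\omega_k)$ is at most $2^{-k}\tau vt$. By Lemma~\ref{skel} with $K=1$, the number of such pairs has logarithm at most $Cvt\log(2^{k+2}/v\tau)$. Sum over $k\ge0$.

(ii) By (i) we may restrict to $\Pi^1_t(t)$. For $K=1,2,4,\dots$, the variance of $B(\omega^{[K]})-B(\omega^{[2K]})$ is at most $Ct\sqrt K$. Its expected maximum is therefore at most $CtK^{-1/4}\sqrt{\log2K}$, which is summable.
\end{proof}

\subsection{Reduction to a last-passage problem}\label{S2.2}

Paths can be concatenated, so the superadditive ergodic theorem shows that
\[
\mu(v)=\lim_{t\to\infty}\frac1t\,\EE\sup_{\omega\in\Pi_t(vt)}H_t(\omega)\in[0,\infty]
\]
exists and is also the a.s.\ limit along $t\in\N$. It is non-decreasing in $v$.

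\begin{lemma}\label{red}
Let $\beta,c\ge0$.\\
(i) If $\limsup_{v\downarrow0}\mu(v)/[\sqrt v\log^\beta(1/v)]\le c$, then
\[
\limsup_{\kappa\downarrow0}\frac{L}{(2\log L)^{2\beta}}\,[\lambda_0(\kappa)-\rho\gamma]\le\tfrac14\gamma^2c^2 .
\]
(ii) If $[\xi(0,0)]_8<\infty$, then the same implication holds with $\liminf$ and $\ge$.
\end{lemma}

\begin{proof}
(i) Let $N$ be the number of jumps of $X^\kappa$ up to time $t$. The law of $X^\kappa$ has density $\kappa^N\ee^{2d(1-\kappa)t}$ with respect to that of $X^1$. Hence the event $\{N>v_0t\}$ contributes to the expectation in \eqref{FK} with exponential rate at most $2d+\lambda_0(1)-\rho\gamma-Lv_0$. This is negative for $v_0=C/L$.

Put $L'=L-2\log L$, so that ${\rm E}_0\,\ee^{L'N}\le\ee^{2dt/L^2}$. The event $\{v-\epsilon\le N/t\le v\}$ contributes with rate at most $\gamma\mu(v)-L'(v-\epsilon)+2d/L^2$. Cover $[0,v_0]$ by finitely many such intervals and let $\epsilon\downarrow0$, to get
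\[
\lambda_0(\kappa)-\rho\gamma\le\sup_{0<v\le v_0}[\gamma\mu(v)-L'v]+2d/L^2 .
\]
Now use $\sup_v[a\sqrt v-L'v]=a^2/4L'$. If $\beta>0$, apply this on $v\ge L^{-2}$, where $\log(1/v)\le2\log L$. For smaller $v$, use $\mu(v)\le\mu(L^{-2})=O((\log L)^\beta/L)$.

(ii) Let $\kappa,v<1$, $t\in\N$ and $\omega\in\Pi_t(vt)$. Break the jumps of $\omega$ into at most $vt$ unit steps, made at times $t_1\le t_2\le\cdots$. Put $k_0=-1$ and $k_i=\max\{k_{i-1}+1,\lfloor t_i\rfloor\}$, and let $t'=t+\lceil vt\rceil+1$.

With probability at least $\kappa^{vt}\ee^{-2d\kappa t'}$, the walk makes the $i$-th step during $[k_i,k_i+1)$ for every $i$, and no other step before $t'$. It then agrees with $\omega$ outside $\bigcup_i[k_i,k_i+1)$. Indeed, suppose that the integer $k$ is none of the $k_i$. Then $k_i<k$ implies $t_i<k$, while the first $i$ with $k_i>k$ has $\lfloor t_i\rfloor=k_i\ge k+1$.

Optimize over $\omega$, take expectations and use \eqref{exc} with $q=8$. This gives
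\[
(1+v)[\lambda_0(\kappa)-\rho\gamma+2d\kappa]\ge\gamma\mu(v)-Lv-Cv^{7/8}.
\]
For $c>0$, choose $\sqrt v=\gamma c(2\log L)^\beta/2L$. For $c=0$ there is nothing to prove.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}(i)}\label{S2.3}

\begin{proof}
Let $v\tau\le1$ and $t=n\tau$, and put $Y_j(x)=\tau^{-1/2}\int_{j\tau}^{(j+1)\tau}\bar\xi(x,s)\,ds$. Apply Lemma~\ref{key} with $\tau$ as the unit of time, $s=1$ and $q=3$. By \eqref{mom},
\begin{equation}\label{third}
\EE\max_{\omega\in\Pi^\tau_t(vt)}\sum_{j<n}\big[Y_j(\omega(j\tau))^+\big]^3\le Cn ,
\end{equation}
uniformly in $\tau$. Let $\Sigma(\tau)$ be the maximum of $\sqrt\tau\sum_{j\in J}Y_j(\omega(j\tau))^+$ over these $\omega$ and over all sets $J$ of at most $2vt$ indices. H\"older's inequality gives
\begin{equation}\label{Sigma}
\EE\,\Sigma(\tau)\le\sqrt\tau\,(2vt)^{2/3}(Ct/\tau)^{1/3}\le Ct\sqrt v\,(v\tau)^{1/6}.
\end{equation}

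Take $\tau_k=2^{-k}/v$ for $k\ge0$, and $vt\in\N$. Given $\omega\in\Pi_t(vt)$, partition $[0,t)$, up to a null set, into the maximal intervals of the form $[j\tau_k,(j+1)\tau_k)$ on which $\omega$ is constant. There are at most $vt$ of these with $k=0$. For each $k\ge1$ there are at most $2vt$, since the parent interval must contain a jump. Thus $H_t(\omega)\le\sum_{k\ge0}\Sigma(\tau_k)$, and \eqref{Sigma} yields $\mu(v)\le C\sqrt v$. Apply Lemma~\ref{red}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{th1}(ii)}\label{S2.4}

\begin{proof}
The function $Q$ is a limit of covariances. So $R$ is a bounded variogram, and $\alpha(R)<\infty$ by Lemma~\ref{gauss}(ii). By Lemma~\ref{red}, it suffices to show that $\mu(v)/\sqrt v\to\alpha(R)$. We do this in two steps.

\step1 Fix $\epsilon\in(0,1)$, and take $\tau=\epsilon/v$ and $t=n\tau$. Put
\[
F(Y)=\max_{\omega\in\Pi^1_n(\epsilon n)}\sum_{j<n}Y_j(\omega(j)).
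\]
A path in $\Pi_t(vt)$ differs from its sampling on $\tau\Z$ on at most $vt$ grid intervals. Decompose these intervals as in Section~\ref{S2.3}, and use \eqref{Sigma} for $\pm\xi$. This shows that $\EE\sup_{\Pi_t(vt)}H_t$ and $\sqrt\tau\,\EE F(Y)$ differ by at most $Ct\sqrt v\,\epsilon^{1/6}$.

Let $Y'_j$ be independent centered Gaussian fields with covariance $Q$, independent of $\xi$. By Lemma~\ref{gauss}(i), the same bound holds for the difference of $\EE\sup_{\Pi_t(vt)}B$ and $\sqrt\tau\,\EE F(Y')$. Since $n\sqrt\tau=t\sqrt{v/\epsilon}$, it remains to prove that, uniformly in $n$,
\begin{equation}\label{lind}
n^{-1}|\EE F(Y)-\EE F(Y')|\le C\epsilon^{2/3}\log(2/\epsilon)+o(1),\qquad\tau\to\infty .
\end{equation}

\step2 We use Lindeberg's replacement method with a smoothed maximum, as in Chatterjee~\cite{Ch1}. Put $\beta=\epsilon^{1/3}$, and set to zero all entries of $Y$ and $Y'$ that exceed $1/\beta$ in modulus. An entry $y$ changes by at most $\beta^2|y|^3$. By \eqref{third} for $\pm Y$ and $\pm Y'$, this costs at most $C\beta^2n$. Next replace $\max_\omega(\cdot)$ by $\beta^{-1}\log\sum_\omega\ee^{\beta(\cdot)}$. By Lemma~\ref{skel}, this costs at most $Cn\beta^{-1}\epsilon\log(2/\epsilon)$.

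Now replace $Y_j$ by $Y_j'$ for $j=n-1,\dots,0$, in this order. As a function of the $j$-th field $y$, the smoothed maximum is a constant plus
\[
\beta^{-1}\log\langle\ee^{\beta y}\rangle=\langle y\rangle+\tfrac12\beta\big(\langle y^2\rangle-\langle y\rangle^2\big)+O\big(\beta^2\langle|y|^3\rangle\big),\qquad|y|\le1/\beta.
\]
Here $\langle\cdot\rangle$ is a probability measure on $\Z^d$ determined by $\cF_{j\tau}$ and $(Y'_i)_{i>j}$. By \eqref{mom}--\eqref{mix}, the conditional means of the two truncated fields differ by $O(\beta^2)+o(1)$, and their conditional second moments by $O(\beta)+o(1)$, uniformly in the sites. So each replacement costs $O(\beta^2)+o(1)$, and \eqref{lind} follows.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{S3}

In this section $\xi$ is any of the three dynamics, in any dimension. Put $a(k)=\frac1d\sum_i(1-\cos k_i)$ and
\begin{equation}\label{RS}
R_S(x)=4\chi\int_{[-\pi,\pi]^d}(1-\cos k\cdot x)\,\frac{(1-\ee^{-Sa(k)})^2}{a(k)^b}\,\frac{dk}{(2\pi)^d},\qquad S\ge1 .
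\end{equation}
For $S=\infty$ this is the function $R$ in \eqref{R}. We have $a(k)^{-b}\le C|k|^{d_*-d-2}\le C|k|^{-d-1}$, and so
\begin{equation}\label{RSb}
R_S(x)\le C\min\{|x|,\sqrt S\}.
\end{equation}
Theorems~\ref{th2} and \ref{th3} both rest on the following Gaussian approximation.

\begin{proposition}\label{univ}
As $v\downarrow0$, with $S=v^{-2}$,
\[
\frac{\mu(v)}{\sqrt v}=[1+o(1)]\,\alpha(R_S)+\begin{cases}o(1),&d_*\ge2,\\ O\big(\sqrt{\log(1/v)}\big),&d_*=1.\end{cases}
\]
\end{proposition}

\subsection{Density and transition rates along paths}

We describe the dynamics by transitions $e$, which change $\eta$ into $\eta+\iota_e$ at rate $c_e(\eta)$.
\begin{itemize}
\item For ISRW and SEP, $e=(y,z)$ with $y\sim z$, and $\iota_e=\delta_z-\delta_y$. The rate is $\eta(y)/2d$ for ISRW and $\eta(y)[1-\eta(z)]/2d$ for SEP.
\item For SVM, $e=(y,\pm)$ and $\iota_e=\pm\delta_y$. The rate is $\frac1{2d}\sum_{z\sim y}\eta(z)[1-\eta(y)]$ for the plus sign and $\frac1{2d}\sum_{z\sim y}\eta(y)[1-\eta(z)]$ for the minus sign.
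\end{itemize}
Put $\bar c=\chi/2d$ in the first case and $\bar c=\chi$ in the second. Let $M_t(e)$ be the compensated counting process of $e$, and write $\nabla_ef=\sum_xf(x)\iota_e(x)$. In all three cases
\begin{equation}\label{lin}
\sum_ec_e(\eta)\iota_e=\tfrac1{2d}\Delta\eta,\qquad
\bar c\sum_e(\nabla_ef)^2=2\chi\int_{[-\pi,\pi]^d}a(k)^{2-b}|\hat f(k)|^2\frac{dk}{(2\pi)^d}.
\end{equation}
We use the standard bounds
\begin{equation}\label{heat}
p_s(x)\le C(1+s)^{-d/2},\qquad\sum_x|p_s(x+z)-p_s(x)|\le C(1+s)^{-1/2}\quad\text{for }z\sim0.
\end{equation}
By \eqref{lin} we also have $\sum_e(\nabla_ep_s)^2\le C(1+s)^{-1-d_*/2}$.

\begin{lemma}\label{dens}
For all $q\ge8$ and $s\ge0$,
\[
[P_s\bar\xi_0(0)]_q\le C(1+s)^{1/q}\big\{\sqrt q\,(1+s)^{-d_*/4}+q\,(1+s)^{-d_*/2}\big\}.
\]
In particular, $[\xi(0,0)]_q<\infty$ for all $q$.
\end{lemma}

\begin{proof}
Put $r_k=2^k(1+s)-1$ and $X_k=P_{r_k}\xi_{s-r_k}(0)$. This is a backward martingale with $X_0=P_s\xi_0(0)$. It converges a.s.\ to $\rho$, because the spatial covariances of $\xi_0$ tend to zero.

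Let $\beta_k=C(1+r_k)^{-d_*/2}$, and condition on $\cF_{s-r_{k+1}}$. For ISRW, $X_k$ is then a sum of independent $[0,\beta_k]$-valued variables with total mean $X_{k+1}$. For SEP and SVM,
\[
X_k-X_{k+1}=\sum_e\int_{s-r_{k+1}}^{s-r_k}\nabla_ep_{s-r}\,dM_r(e)
\]
is the final value of a martingale whose jumps and predictable bracket are bounded by $\beta_k$. By the inequalities of Bernstein and Freedman~\cite{Fr}, in each case
\[
|X_k-X_{k+1}|\le2\sqrt{(1+X_{k+1})\beta_kz}+2\beta_kz
\]
with conditional probability at least $1-2\ee^{-z}$.

On this event $D_k=\sqrt{1+X_k}-\sqrt{1+X_{k+1}}$ satisfies $|D_k|\le4\sqrt{\beta_kz}$, as one sees by distinguishing whether or not $\beta_kz\le1+X_{k+1}$. This bound does not depend on the past. Lemma~\ref{key}, with time lag $r_{k+1}-r_k=1+r_k$, therefore gives
\[
[D_k]_q\le C\sqrt q\,(1+r_k)^{1/q-d_*/4}.
\]
Summing over $k$, we see that $D=\sqrt{1+X_0}-\sqrt{1+\rho}$ has $[D]_q\le C\sqrt q\,(1+s)^{1/q-d_*/4}$. Finally, $|X_0-\rho|\le C|D|+D^2$ and $[D^2]_q=[D]_{2q}^2$.
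\end{proof}

\begin{lemma}\label{two}
For SEP and SVM, uniformly in $\eta$, in $y\sim z$ and in $r\ge1$,
\[
\EE_\eta\big(\xi_r(y)[1-\xi_r(z)]\big)=\frac{\chi}{\rho(1-\rho)}\,P_r\eta(y)[1-P_r\eta(y)]+O(r^{-1/4}).
\]
\end{lemma}

\begin{proof}
By \eqref{heat}, $P_s\eta$ is Lipschitz with constant $C(1+s)^{-1/2}$. We use the dualities in \cite[Chapters V and VIII]{Lig}.

For SEP, let $(Y,Z)$ be two exclusion particles. Their generator differs from that of two independent walks only when they are neighbors. Duhamel's formula gives, for $y\ne z$,
\[
{\rm Cov}_\eta(\xi_r(y),\xi_r(z))=-\frac1{2d}\int_0^r{\rm E}_{y,z}\Big([P_{r-s}\eta(Y_s)-P_{r-s}\eta(Z_s)]^2;\,Y_s\sim Z_s\Big)\,ds\le0 .
\]
Applied to the configuration $\eta'=\delta_y+\delta_z$, this negative correlation yields
\[
{\rm P}_{y,z}(Y_s\sim Z_s)\le\sum_{x\sim x'}P_s\eta'(x)P_s\eta'(x')\le C(1+s)^{-1/2}.
\]
The covariance is therefore at most $C\int_0^r(1+s)^{-1/2}(1+r-s)^{-1}ds\le Cr^{-1/4}$ in modulus.

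For SVM, the left-hand side equals ${\rm E}_{y,z}(\eta(Y_r)[1-\eta(Z_r)];\,T>r)$, where $Y,Z$ are independent walks with meeting time $T$. We have ${\rm P}(T=\infty)=1/G_d$ and ${\rm P}(s<T<\infty)\le Cs^{-1/2}$. We may assume $r\ge4$. Take $s=\sqrt r$, replace $\{T>r\}$ by $\{T>s\}$, and apply the Markov property at time $s$. Both $P_{r-s}\eta(Y_s)$ and $P_{r-s}\eta(Z_s)$ are within $C\sqrt{s/r}$ of $P_r\eta(y)$ in mean. All errors are $O(r^{-1/4})$.
\end{proof}

\begin{lemma}\label{rate}
For all $q\ge16$, $\tau\ge1$ and $e$,
\[
\Big[\frac1\tau\int_0^\tau c_e(\xi_s)\,ds-\bar c\Big]_q\le C_q\,\tau^{-1/16}.
\]
\end{lemma}

\begin{proof}
Put $r=\sqrt\tau$, $\zeta_s=c_e(\xi_s)\wedge\tau^{1/8}$ and $\zeta_s'=\EE(\zeta_s\mid\cF_{s-r})$. We estimate $c_e-\zeta$, $\zeta'-\bar c$ and $\zeta-\zeta'$ in turn.

First, $0\le c_e(\xi_s)-\zeta_s\le\tau^{-1/8}c_e(\xi_s)^2$, and so $[c_e(\xi_s)-\zeta_s]_q\le C_q\tau^{-1/8}$.

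Second, let $X=P_r\xi_{s-r}(y)$, where $y$ is the first entry of $e$. Then
\[
|\zeta'_s-\bar c|\le C|X-\rho|+C(1+X^2)\tau^{-1/8}.
\]
For SEP and SVM this follows from Lemma~\ref{two}. For ISRW it holds because $\xi_s(y)$ has conditional mean $X$ and conditional second moment at most $X+X^2$. By Lemma~\ref{dens}, $[\zeta'_s-\bar c]_q\le C_qr^{-1/8}=C_q\tau^{-1/16}$.

Third,
\[
\int_0^\tau(\zeta_s-\zeta_s')\,ds=\int_0^r\sum_{i\ge0\colon s+ir<\tau}(\zeta_{s+ir}-\zeta'_{s+ir})\,ds.
\]
Each sum consists of at most $r+1$ martingale differences bounded by $\tau^{1/8}$. By Azuma's inequality, given $\cF_{-r}$, the integral has $L^{(d+2)q}$-norm at most $C_qr^{3/2}\tau^{1/8}=C_q\tau^{7/8}$. Lemma~\ref{key}, with time lag $\tau+r$, bounds its $[\cdot]_q$-norm by $C_q\tau^{7/8+1/q}\le C_q\tau^{15/16}$.
\end{proof}

\subsection{Proof of Proposition~\ref{univ}}

\begin{proof}
Let $v$ be small, and put
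\[
S=v^{-2},\qquad q=\log(1/v),\qquad\tau=\lceil v^{-1/4}\rceil,\qquad\delta=\tau^{-1/32},\qquad
\varepsilon=\begin{cases}vq^2,&d_*\ge2,\\ \sqrt{vq},&d_*=1.\end{cases}
\]
Note that $v^{-1/q}=\ee$. Let $t\to\infty$ along $\tau\N$. Call a path-dependent term \emph{negligible} if the expected maximum of its modulus, divided by $t$, is $O(\varepsilon)+o(\sqrt v)$ in this limit.

Sampling $\omega\in\Pi_t(vt)$ on $\tau\Z$ changes it on a set of times of measure at most $v\tau t$. By \eqref{exc} with exponent $8$, the effect on $H_t$ is negligible, because $(v\tau)^{7/8}=o(\sqrt v)$. We may therefore restrict to $\omega\in\Pi^\tau_t(vt)$, and we write $\omega_j=\omega(j\tau)$. The rest of the proof has five steps.

\step1 We use a martingale decomposition in the spirit of Kipnis and Varadhan~\cite{KV}. Put
\[
G=\int_0^Sp_s\,ds,\qquad\Psi_s=G*\bar\xi_s,\qquad\phi_e(x)=\nabla_eG(\cdot-x).
\]
Since $\frac1{2d}\Delta G=p_S-\delta_0$, \eqref{lin} gives $d\Psi_s(x)=[P_S\bar\xi_s(x)-\bar\xi_s(x)]\,ds+\sum_e\phi_e(x)\,dM_s(e)$. For an array $Y=(Y_{e,j})$, define
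\[
\Lambda(\omega;Y)=\sum_{0\le j<t/\tau}\sum_e\phi_e(\omega_j)Y_{e,j}.
\]
With $Z_{e,j}=M_{(j+1)\tau}(e)-M_{j\tau}(e)$, we obtain
\begin{equation}\label{dec}
H_t(\omega)=\Lambda(\omega;Z)+\int_0^tP_S\bar\xi_s(\omega(s))\,ds+\sum_{j=0}^{t/\tau}[\Psi_{j\tau}(\omega_j)-\Psi_{j\tau}(\omega_{j-1})]+\Psi_0(0)-\Psi_t(0).
\end{equation}
From \eqref{lin} and \eqref{heat} we get $\bar c\sum_e[\phi_e(x)-\phi_e(y)]^2=R_S(x-y)$ and
\begin{equation}\label{phi}
\sum_e\phi_e(x)^2\le C/v,\qquad\sup_e|\phi_e(x)|\le Cq,\qquad\sum_e|\phi_e(x)|\le CS.
\end{equation}
For the middle bound we use that $|\nabla_ep_s|\le C(1+s)^{-1}$.

\step2 We show that all terms in \eqref{dec} except the first are negligible. The last two have means that are bounded in $t$. Lemma~\ref{dens} gives $[P_S\bar\xi_0(0)]_q\le C\varepsilon$, so \eqref{exc} takes care of the integral.

For the sum, write $P_s=P_{s/2}P_{s/2}$ and use \eqref{heat} and Lemma~\ref{dens}. For $y\sim z$,
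\[
[\Psi_0(y)-\Psi_0(z)]_q\le C\int_0^S(1+s)^{-1/2}\big\{\sqrt q\,(1+s)^{-d_*/4}+q(1+s)^{-d_*/2}\big\}\,ds\le C\varepsilon/v .
\]
Let $U$ be the maximum of $|\Psi_0(y)-\Psi_0(z)|$ over neighbors within distance $v^{-4}$ of the origin. Then $[U]_q\le(Cv^{-4d})^{1/q}C\varepsilon/v\le C\varepsilon/v$.

Put $w_j=\|\omega_j-\omega_{j-1}\|$, so that $\sum_jw_j\le vt$. The indices with $w_j\le v^{-4}$ contribute at most
\[
\sum_{j\colon w_j\le v^{-4}}w_j\,U\circ\theta_{\omega_j,j\tau}\le(vt)^{1-1/q}\Big(v^{-4}\sum_jU^q\circ\theta_{\omega_j,j\tau}\Big)^{1/q}.
\]
The expected maximum of this is at most $Cvt[U]_q\le Ct\varepsilon$. There are at most $v^5t$ other indices, and $[\Psi_0(0)]_q\le CqS$. By H\"older's inequality they contribute at most $Ctqv^3$.

\step3 Next we complete the noise $Z$ to an i.i.d.\ Poisson array. This is a form of Meyer's time-change theorem~\cite{Me}. Let $J_{e,j}$ be the number of $e$-transitions in $(j\tau,(j+1)\tau]$, and let $T_{e,j}$ be the integral of $c_e(\xi_s)$ over this interval. Thus $Z=J-T$.

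Put $\bar T=(1+\delta)\bar c\tau$. Let $J'_{e,j}$ count only the transitions that occur until the integrated rate, started at time $j\tau$, reaches $\bar T$. Given $\xi$, let $J''_{e,j}$ be independent Poisson variables with means $(\bar T-T_{e,j})^+$.

No two transitions occur simultaneously. Hence, for any finitely supported array $z_{e,j}\le0$,
\[
\exp\Big(\sum_{e,j}\big[z_{e,j}J'_{e,j}-(\ee^{z_{e,j}}-1)(T_{e,j}\wedge\bar T)\big]\Big)
\]
is the final value of a bounded exponential martingale, and has mean $1$. Integrating out $J''$ first, we find
\[
\EE\exp\Big(\sum_{e,j}z_{e,j}(J'_{e,j}+J''_{e,j})\Big)=\exp\Big(\bar T\sum_{e,j}(\ee^{z_{e,j}}-1)\Big).
\]
So $V=J'+J''-\bar T$ is an i.i.d.\ array of centered Poisson variables.

By Koml\'os, Major and Tusn\'ady~\cite{KMT}, each $V_{e,j}$ can be coupled with an $N(0,\bar T)$ variable $g_{e,j}$ such that
\[
\PP(|V_{e,j}-g_{e,j}|>C\log\bar T+z)\le C\ee^{-z/C},\qquad z>0.
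\]
We do this so that the pairs $(V_{e,j},g_{e,j})$ are i.i.d. Call $(e,j)$ \emph{good} if $|T_{e,j}-\bar c\tau|\le\delta\bar c\tau$, and \emph{bad} otherwise. For good pairs $J'=J$, and therefore
\begin{equation}\label{noise}
Z=g+(V-g)-[J''-(\bar T-T)]\,1_{\rm good}+(Z-V)\,1_{\rm bad}.
\end{equation}

\step4 The last term in \eqref{noise} contributes negligibly to $\Lambda$. Indeed, Lemma~\ref{rate} with a large fixed exponent and Markov's inequality give $[1_{\{(e,0)\text{ is bad}\}}]_1\le Cv^{10}$. Since $\EE(\exp[J_{e,0}-2T_{e,0}]\mid\cF_0)\le1$ and $|Z|\le(J-2T)^++3T$, Lemmas~\ref{key} and \ref{rate} give $[Z_{e,0}]_2\le C\tau$. Write $e+x$ for the translate of $e$ by $x$. Lemma~\ref{key}, applied to the i.i.d.\ array $V$, gives $\EE\max_\omega\sum_jV_{e+\omega_j,j}^2\le Ct$. By Cauchy--Schwarz, for each fixed $e$,
\[
\EE\max_\omega\sum_j\big(|Z-V|\,1_{\rm bad}\big)_{e+\omega_j,j}\le Ct\tau v^5 .
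\]
Multiply by $|\phi_e(0)|=|\phi_{e+x}(x)|$ and sum over $e$. By \eqref{phi}, the total is at most $Ct\tau v^3$.

\step5 Let $Y$ be the second or the third term in \eqref{noise}. Its entries are independent and centered, conditionally on $\xi$ in the latter case. They satisfy $\log\EE\,\ee^{zY_{e,j}}\le C\delta\tau z^2$ for $|z|\le1/(Cq)$.

Use the skeletons of Lemma~\ref{skel} with $\tau$ as the unit of time. Let $K_*\in[1/v,2/v)$ be a power of $2$, and write
\[
\Lambda(\omega;Y)=\sum_{K=1,2,4,\dots,K_*/2}\big[\Lambda(\omega^{[K]};Y)-\Lambda(\omega^{[2K]};Y)\big]+\Lambda(\omega^{[K_*]};Y).
\]
Give the last term the index $K_*$. By \eqref{RSb} and \eqref{phi}, the term with index $K$ has log-moment generating function at most $C\delta Ktz^2$ for $|z|\le1/(Cq^2)$. As $\omega$ varies, it runs through at most $\exp[Ctvq/K]$ random variables. The expected maximum of its modulus is therefore at most $Ct(\sqrt{\delta vq}+vq^3)$ for large $t$. There are $O(q)$ terms, so $\Lambda(\omega;Y)$ is negligible.

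We are left with $\Lambda(\omega;g)$. On $\Pi^\tau_t(vt)$ it has the same increments as $\sqrt{1+\delta}\,B(\omega)$, where $B$ has variogram $R_S$. By \eqref{RSb} and Lemma~\ref{gauss}(i), its expected maximum per unit time tends to $\sqrt{1+\delta}\,\alpha(R_S)\sqrt v+O(v\sqrt{\tau q})$. The error is $o(\sqrt v)$.
\end{proof}

\subsection{Removing the cutoff}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $d_*\ge2$. By \eqref{RS}, $R-R_S$ is a variogram. Since $a(k)^{-b}\le C|k|^{-d}$, we have $R(x)\le C\|x\|^{1/2}$ and
\[
R(x)-R_S(x)\le C\|x\|^{1/2}\int_{[-\pi,\pi]^d}|k|^{1/2-d}\,\ee^{-Sa(k)}\,dk\le CS^{-1/4}\|x\|^{1/2}.
\]
By Lemma~\ref{gauss}(ii), $\alpha(R)<\infty$ and $\alpha(R-R_S)\le CS^{-1/8}$. Writing $B$ as a sum of two independent fields gives
\[
\alpha(R_S)\le\alpha(R)\le\alpha(R_S)+\alpha(R-R_S).
\]
Hence $\mu(v)/\sqrt v\to\alpha(R)>0$ by Proposition~\ref{univ}. Lemmas~\ref{red} and \ref{dens} complete the proof.
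\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{S4}

We add the dyadic scales in \eqref{Gamma} in blocks, and follow the value of the problem as a function of the mean slope. Section~\ref{S4.1} gives a priori bounds. Section~\ref{S4.2} compares this value with supersolutions of a parabolic equation. The two parts of the theorem are proved in Sections~\ref{S4.3}--\ref{S4.4}.

\subsection{Splitting and a priori bounds}\label{S4.1}

We use the Sudakov--Fernique inequality in the following form (see \cite{Ch2}). If $X,Y$ are centered Gaussian vectors with $\EE(X_i-X_j)^2\le\EE(Y_i-Y_j)^2$ for all $i,j$, then
\[
\EE\max_i(X_i+c_i)\le\EE\max_i(Y_i+c_i)\qquad\text{for all constants }c_i.
\]
By continuity of $W$ on $\cH_n$, this extends to the suprema below. The triangle inequality in $L^1$ now gives a \emph{splitting principle}: if each $h$ is written as $h_1+\dots+h_k$ by a deterministic rule, then replacing $W(h)$ by $\sum_iW_i(h_i)$, with independent copies $W_i$, can only increase an expected penalized supremum.

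Two splittings are needed.
\begin{itemize}
\item \emph{By slope, at level $z$.} Let $\dot h_1$ and $\dot h_2$ be $\dot h1_{\{|\dot h|\le z\}}$ and $\dot h1_{\{|\dot h|>z\}}$ with their means subtracted. For a positive definite matrix $A$, write $Q_A(p)=\frac12p\cdot Ap$. Then $|\dot h_1|\le2z$ and
\begin{equation}\label{slope}
\int Q_A(\dot h_1)\le\int Q_A(\dot h)1_{\{|\dot h|\le z\}},\qquad\int\|\dot h_2\|\le2\int\|\dot h\|1_{\{|\dot h|>z\}}.
\end{equation}
\item \emph{By scale.} For an interval $I=[s,s+|I|)$, let $f_I(t)=|I|f((t-s)/|I|)1_I(t)$. Each $h\in\cH_{m+k}$ is uniquely of the form $g+\sum_I(f^I)_I$ with $g\in\cH_m$ and $f^I\in\cH_k$, where $I$ runs over the dyadic intervals of length $2^{-m}$. Here $W(h)$ may be replaced by $W(g)+\sum_I|I|W_I(f^I)$.
\end{itemize}

With $n$ as a suppressed parameter, define for continuous $\varphi\colon\R^d\to\R$ and $c>0$
\[
\T_m\varphi(p)=\sup_{h\in\cH_m}\Big[n^{-3/4}W(h)+\int_0^1\varphi(p+\dot h)\Big],\qquad U^c_m=\T_m(-c\|\cdot\|).
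\]
Thus $\Gamma_n=\EE U_n^1(0)$. Also put
\[
\Gamma^*_n=\EE\sup_pU^1_n(p),\qquad\Phi_m(A)=\EE\sup_{h\in\cH_m}\Big[W(h)-\int_0^1 Q_A(\dot h)\Big].
\]
Since $W(z\,\cdot)$ has the law of $\sqrt z\,W$, we have $\Phi_m(cA)=c^{-1/3}\Phi_m(A)$ and
\begin{equation}\label{scal}
\EE U^c_m(0)=\frac{(m/n)^{3/2}}c\,\Gamma_m,\qquad\EE\sup_pU_m^c(p)=\frac{(m/n)^{3/2}}c\,\Gamma^*_m,\qquad\EE\,\T_m(-Q_A)(0)=\frac{\Phi_m(A)}n.
\end{equation}
Splitting by scale gives, for every continuous $\varphi$,
\begin{equation}\label{dpp}
\EE U^c_{m+k}(p)\le\EE\,\T_m\varphi(p)+\EE\sup_{p'}\,[U^c_k(p')-\varphi(p')].
\end{equation}

The quadratic cost is additive under this splitting, so $\Phi_{m+k}\le\Phi_m+\Phi_k$. Moreover $\Phi_1<\infty$, being the expected maximum of a L\'evy Brownian field on $\R^d$ minus a paraboloid. Hence
\[
\Phi(A)=\lim_{m\to\infty}\Phi_m(A)/m\le\Phi_1(A)
\]
exists and is homogeneous of degree $-1/3$. Restrict to curves along an eigenvector of $A$ and use \eqref{astar}, to get
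\begin{equation}\label{Phi}
\Phi(A)\ge a_2\,\lambda_{\min}(A)^{-1/3},\qquad a_2=a^*\log2,
\end{equation}
with equality for $d=1$. The last identity in \eqref{scal}, with $n=m$ and $A={\rm Id}$, and rescaling give
\begin{equation}\label{lip}
\EE\sup\{W(h)\colon h\in\cH_m,\ |\dot h|\le z\}\le C\sqrt z\,m^{3/4}.
\end{equation}

\begin{lemma}\label{apriori}
(i) The sequence $w_n=n^{-3/4}\,\EE\sup\{W(h)\colon h\in\cH_n,\ \int\|\dot h\|\le1\}$ is bounded.\\
(ii) Fix $c>0$, $p\in\R^d$ and $s\ge0$, and let $m\le sn$. There is a constant $V$ such that restricting the supremum in $U^c_m(p)$ to $\int\|\dot h\|\le V$ changes it by $o(1)$ in mean as $n\to\infty$. The restricted supremum is sub-Gaussian about its mean, with variance parameter $Vn^{-3/2}$.\\
(iii) $\Gamma_n\le\frac14w_n^2+o(1)$.
\end{lemma}

\begin{proof}
(i) This is a version of the Leighton--Shor bound. As in \cite{Tal}, we parametrize by arc length. For $h$ in the class, let
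\[
l(t)=\Big(t+\int_0^t\|\dot h\|\Big)\Big/\Big(1+\int_0^1\|\dot h\|\Big),\qquad T=l^{-1},\qquad y=h\circ T.
\]
Both $T$ and $y$ are $2$-Lipschitz. For two curves we have $|h-h'|\le|y-y'|\circ l+2|l-l'|$ and $\int|l-l'|=\int|T-T'|$. So $Y_h=(T-{\rm id},y)$ is $3$-Lipschitz, vanishes at $0$ and $1$, and satisfies
\[
\int|h-h'|\le4\int|Y_h-Y_{h'}| .
\]
Let $\mathcal N$ be a maximal $4^{-n}$-separated subset of the class in $L^1$. For $h,h'\in\mathcal N$ the last inequality remains true, with $8$ in place of $4$, when each $Y_h$ is replaced by its linear interpolation with mesh $2^{-2n-6}$. By Sudakov--Fernique and \eqref{lip} in dimension $d+1$, we get $\EE\max_{\mathcal N}W\le Cn^{3/4}$.

Every $h$ in the class is an element of $\mathcal N$ plus some $g\in\cH_n$ with $\int|g|\le4^{-n}$. This forces $|\dot g|\le4$. The splitting principle and \eqref{lip} finish the proof.

(ii) Let $Y(z)=n^{-3/4}\sup\{W(h)\colon h\in\cH_m,\ \int\|\dot h\|\le z\}$. By (i) and scaling, $\EE Y(z)\le C\sqrt z$. Since ${\rm Var}\,W(h)\le\int\|\dot h\|$, Gaussian concentration shows that $Y(z)$ is sub-Gaussian about its mean with variance parameter $zn^{-3/2}$. The same holds for any penalized supremum over this set. By comparison with $h=0$, the restriction costs at most
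\[
\sum_{k\ge0}\big[Y(2^{k+1}V)-c2^kV+2c\|p\|\big]^+.
\]
For large $V$, a fourth moment bound shows that the $k$-th term has mean at most $Cn^{-3}2^{-k}$.

(iii) Take $m=n$ and cut $[0,V]$ into intervals of length $\epsilon$. By (ii),
\[
\Gamma_n\le\EE\max_{i\le\lceil V/\epsilon\rceil}[Y(i\epsilon)-(i-1)\epsilon]+o(1)\le\sup_{z\ge0}[w_n\sqrt z-z]+\epsilon+o(1).\qedhere
\]
\end{proof}

\subsection{Supersolutions}\label{S4.2}

Let $0<s_0\le1$. Call a smooth function $\varphi$ on $\R^d\times[0,s_0]$ a \emph{supersolution} if, at every point $(p,s)$,
\begin{equation}\label{super}
\varphi\ge-\|p\|,\qquad\nabla_p^2\varphi\text{ is negative definite},\qquad\partial_s\varphi\ge\Phi(-\nabla_p^2\varphi).
\end{equation}

\begin{lemma}\label{upper}
Every supersolution satisfies $s_0^{3/2}\limsup_n\Gamma_n^*\le\sup_p\varphi(p,s_0)$.
\end{lemma}

\begin{proof}
Fix $c>1$ and put
\[
\mathcal E(s)=\limsup_{n\to\infty}\EE\sup_p\,[U^c_{\lfloor sn\rfloor}(p)-\varphi(p,s)]^+ .
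\]
Then $\mathcal E(0)=0$. By \eqref{scal} it suffices to show that $\mathcal E(s_0)=0$, and to let $c\downarrow1$.

\step1 Put $c'=(c-1)/3$. Since $\int\|p+\dot h\|\ge\max\{\|p\|,\int\|\dot h\|-\|p\|\}$, we have
\[
c\int\|p+\dot h\|\ge(1+c')\|p\|+c'\int\|\dot h\|.
\]
Hence $U^c_m(p)-\varphi(p,s)\le U^{c'}_m(0)-c'\|p\|$. By Lemma~\ref{apriori}, there is a $K$, independent of $s$, such that the region $\|p\|>K$ does not contribute to $\mathcal E(s)$. On $\|p\|\le K$ the function $U^c_m$ is $c$-Lipschitz, and it concentrates about its mean at each point. Using a finite net, we get
\begin{equation}\label{point}
\mathcal E(s)\le\sup_{\|p\|\le K}\limsup_{n\to\infty}\,[\EE U^c_{\lfloor sn\rfloor}(p)-\varphi(p,s)]^+.
\end{equation}

\step2 Fix $\eta\in(0,\frac12)$. By compactness and concavity there are $z_0,c_0>0$ such that, for all $\|p\|\le K$, $s\le s_0$ and $z\in\R^d$,
\[
\varphi(p+z,s)-\varphi(p,s)-z\cdot\nabla_p\varphi(p,s)\le-Q_A(z)1_{\{|z|\le z_0\}}-2c_0\|z\|1_{\{|z|>z_0\}},
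\]
where $A=-(1-\eta)\nabla_p^2\varphi(p,s)$. For $z=\dot h$ the linear term integrates to zero. Split by slope at level $z_0$, and use \eqref{slope}--\eqref{scal}. If $m/n\to\delta\le s_0-s$, then
\begin{align*}
\limsup_{n\to\infty}\EE\,\T_m[\varphi(\cdot,s)](p)&\le\varphi(p,s)+\delta\Phi(A)+C_\eta\delta^{3/2}\\
&\le\varphi(p,s+\delta)+C\eta\delta+C_\eta\delta^{3/2}.
\end{align*}
The second line uses $\Phi(A)\le(1-\eta)^{-1/3}\partial_s\varphi(p,s)$. Together with \eqref{dpp} and \eqref{point}, this gives
\[
\mathcal E(s+\delta)\le\mathcal E(s)+C\eta\delta+C_\eta\delta^{3/2}.
\]
Take $s_0/\delta\in\N$ and iterate. Then let $\delta\downarrow0$, and finally $\eta\downarrow0$.
\end{proof}

\begin{lemma}\label{lower}
For every $\epsilon\in(0,1)$ there is a supersolution $\varphi$, with $s_0=1-\epsilon$, such that
\[
\sup_p\varphi(p,s_0)\le\liminf_n\Gamma_n+2\epsilon .
\]
\end{lemma}

\begin{proof}
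The functions $F_n(p,s)=\EE U^1_{\lfloor sn\rfloor}(p)$ are even and $1$-Lipschitz in $p$, non-decreasing in $s$, locally uniformly bounded, and at least $-\|p\|$. By Helly's theorem, a subsequence converges pointwise on $\R^d\times[0,\infty)$ to a function $F$ with $F(0,1)=\liminf_n\Gamma_n$.

Fix a positive definite $A$ and a large $K$. We claim that for every $\delta>0$ there is a centered probability measure $\nu$ on $\{|z|\le3K\sqrt\delta\}$ such that
\begin{equation}\label{glue}
F(p,s+\delta)\ge\int[F(p+z,s)+Q_A(z)]\,\nu(dz)+\delta\,[\Phi(A)-C_A/K]\qquad\forall\,p,s.
\end{equation}
Steps 1--2 prove this claim, and Step 3 deduces the lemma.

\step1 Put $m=\lfloor\delta n\rfloor$. Let $\mathcal K$ be the set of $g\in\cH_m$ with slopes in the finite set
\[
\mathcal Z=\{z\in K^{-2}\sqrt\delta\,\Z^d\colon|z|\le3K\sqrt\delta\}.
\]
Split $h\in\cH_m$ by slope at level $K\sqrt\delta$, and round the nodal values of $h_1$ to the grid $2^{-m}K^{-2}\sqrt\delta\,\Z^d$. This gives $h=g+h_2+h_3$ with $g\in\mathcal K$, $|\dot h_3|\le CK^{-2}\sqrt\delta$ and
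\[
\int Q_A(\dot h)\ge\int Q_A(\dot g)+\frac{K\sqrt\delta}{C_A}\int\|\dot h_2\|-\frac{C_A\delta}K .
\]
Apply the splitting principle. The parts $h_2$ and $h_3$ each contribute at most $C_A\delta/K$, by \eqref{scal} and \eqref{lip} respectively. Therefore
\begin{equation}\label{finite}
\EE\max_{g\in\mathcal K}\Big[n^{-3/4}W(g)-\int Q_A(\dot g)\Big]\ge\delta\,[\Phi(A)-C_A/K]-o(1).
\end{equation}
Let $g^*$ be the maximizer, and let $\nu_n$ be the law of its slope at an independent uniform time. This is a centered probability measure on $\mathcal Z$. Along a further subsequence, $\nu_n\to\nu$.

\step2 We glue fine scales onto $g^*$ using shear invariance, as in \cite{OPW,OP}. Fix $p,s$, and put $k=\lfloor sn\rfloor$. Let $I$ be a dyadic interval of length $2^{-m}$, and let $l=g1_I$ for some $g\in\mathcal K$. For given $I$ there are at most $\ee^{Cn}$ such $l$. For each of them the process
\[
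W^{I,l}(f)=|I|^{-1}[W(l+f_I)-W(l)]
\]
has the law of $W$. Let $\dot l$ be the slope of $l$ on $I$, and put
\[
X_{I,l}=\sup\Big\{n^{-3/4}W^{I,l}(f)-\int\|p+\dot l+\dot f\|\colon\ f\in\cH_k,\ \int\|\dot f\|\le V\Big\}.
\]
By Lemma~\ref{apriori}(ii), for large $V$ and uniformly in $I,l$,
\[
\EE X_{I,l}=F_n(p+\dot l,s)-o(1),\qquad\EE\max_l|X_{I,l}-\EE X_{I,l}|\le Cn^{-3/4}\sqrt n\to0 .
\]
The process $W$ is additive over disjoint time intervals. Taking the best curve of the form $g^*+\sum_I(f^I)_I$, we obtain
\begin{align*}
F_n(p,s+\delta)&\ge\EE\Big[n^{-3/4}W(g^*)+\sum_I|I|\,X_{I,g^*1_I}\Big]\\
&\ge n^{-3/4}\,\EE W(g^*)+\int F_n(p+z,s)\,\nu_n(dz)-o(1).
\end{align*}
Together with \eqref{finite}, this proves \eqref{glue}.

\step3 Since $\nu$ does not depend on $(p,s)$, \eqref{glue} is preserved under mollification. This device is familiar from Krylov's work on Bellman equations~\cite{Kr}. Let $\varrho(z,r)$ be a smooth probability density, even in $z$ and supported in $\{\|z\|<\epsilon,\ 0<r<\epsilon\}$. Put
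\[
\varphi(p,s)=\epsilon+\int F(p+z,s+r)\varrho(z,r)\,dz\,dr .
\]
Then $\varphi$ is smooth, even in $p$, at least $-\|p\|$, and satisfies \eqref{glue}.

Suppose that $A$ and $A+\nabla^2_p\varphi(p,s)$ are positive definite. For small $\delta$, the integral in \eqref{glue} for $\varphi$ is then at least $\varphi(p,s)$. Letting $\delta\downarrow0$ and then $K\to\infty$, we get $\partial_s\varphi(p,s)\ge\Phi(A)$.

If $\nabla_p^2\varphi(p,s)$ had a non-negative eigenvalue, then $\lambda_{\min}(A)$ could be taken arbitrarily small, and \eqref{Phi} would make $\partial_s\varphi(p,s)$ infinite. So $\nabla_p^2\varphi$ is negative definite. Taking $A=-(1+\eta)\nabla_p^2\varphi$ with $\eta\downarrow0$ gives \eqref{super}. Finally, $\varphi(\cdot,s_0)$ is even and concave, so its maximum is $\varphi(0,s_0)\le F(0,1)+2\epsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}(i)}\label{S4.3}

\begin{proof}
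{\bf 1.} Lemmas~\ref{upper}--\ref{lower} give $\limsup_n\Gamma^*_n\le\liminf_n\Gamma_n$. Since $\Gamma_n\le\Gamma_n^*$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\Gamma_n=\lim_{n\to\infty}\Gamma^*_n=\Gamma(d).
\end{equation}
The limit is finite by Lemma~\ref{apriori}. From $\|z\|\le\frac c2|z|^2+\frac d{2c}$ and \eqref{Phi} we get $\Gamma(d)\ge a_2c^{-1/3}-d/(2c)$, which is positive for large $c$.

\step2 Let $d=1$, so that $\Phi(A)=a_2A^{-1/3}$. Let $f$ be the even solution of
\[
f''=\tfrac{27}8f^3,\qquad f(0)=f_0:=2\varpi/\sqrt{27}.
\]
Then $f'^2=\frac{27}{16}(f^4-f_0^4)$. So $f$ blows up at the points $\pm\frac4{\sqrt{27}f_0}\int_1^\infty(y^4-1)^{-1/2}dy=\pm1$. Define
\[
\psi(p,s)=\inf_{|y|<1}\big[(a_2s)^{3/2}f(y)-py\big].
\]
This function is continuous on $\R\times[0,\infty)$ and smooth for $s>0$. It satisfies $\psi\ge\psi(p,0)=-|p|$ and $\sup_p\psi(p,s)=\psi(0,s)=(a_2s)^{3/2}f_0$. With $y$ the minimizer,
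\[
\partial_s\psi=\tfrac32a_2(a_2s)^{1/2}f(y),\qquad-\partial_p^2\psi=\big[(a_2s)^{3/2}f''(y)\big]^{-1}.
\]
Hence $\partial_s\psi=\Phi(-\partial_p^2\psi)$. (In the dual variable $y$ this is the affine curve-shortening flow.) Apply Lemma~\ref{upper} to $\psi(p,s+\epsilon)$ and let $\epsilon\downarrow0$, to get $\Gamma(1)\le a_2^{3/2}f_0$.

\step3 For the reverse inequality, take $\varphi$ from Lemma~\ref{lower}, and let $c>1$ and $\eta>0$. The function $\psi_c(p,s)=c^{-1}\psi(c^2p,s)$ solves the same equation as $\psi$, and $\psi_c(p,0)=-c|p|\le\varphi(p,0)$. Choosing $|y|\in(1/c,1)$ in the definition of $\psi$ shows that $\psi_c-\varphi\to-\infty$ as $|p|\to\infty$, uniformly in $s\le s_0$.

If $\psi_c-\varphi-\eta s$ were positive somewhere, it would attain its maximum at a point with $s>0$. There $-\partial_p^2\psi_c\ge-\partial_p^2\varphi>0$, and so $\partial_s\psi_c\le\partial_s\varphi$. This contradicts $\partial_s(\psi_c-\varphi)\ge\eta$. Hence $\psi_c\le\varphi$, and in particular
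\[
c^{-1}[a_2(1-\epsilon)]^{3/2}f_0\le\Gamma(1)+2\epsilon .
\]
Let $c\downarrow1$ and $\epsilon\downarrow0$, to obtain $\Gamma(1)=a_2^{3/2}f_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th3}(ii)}\label{S4.4}

\begin{proof}
Let $d_*=1$. Put $\sigma^2=4\chi$ for ISRW and SEP, and $\sigma^2=18\chi/\pi$ for SVM. Choose $\ell=2^n$ with $\ell\le\sqrt S<2\ell$. Steps 1--3 show that
\begin{equation}\label{link}
\alpha(R_S)=[2\sigma\sqrt{\Gamma(d)}+o(1)]\,n^{3/4},\qquad S\to\infty .
\end{equation}

\step1 In $d=1$ we have $R(x)=4\chi|x|$. For SVM in $d=3$ we have $a(k)^{-2}=36|k|^{-4}+O(|k|^{-2})$ and $\int_{\R^3}(1-\cos k\cdot x)|k|^{-4}dk=\pi^2|x|$, so that $R(x)=\sigma^2|x|+O(1)$. In both cases
\[
R(x)-R_S(x)\le C|x|^2\int_{[-\pi,\pi]^d}|k|^{1-d}\ee^{-Sa(k)}dk\le C|x|^2/\ell.
\]
Hence, for $x\in\Z^d$,
\begin{equation}\label{comp}
R_S(x)-C1_{\{x\ne0\}}\le\sigma^2|x|\le R_S(x)+C1_{\{x\ne0\}}+C|x|^2/\ell .
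\end{equation}

Let $B$ have variogram $R_S$ and $B'$ have variogram $1_{\{x\ne0\}}$. Let $\beta_j$ be L\'evy Brownian fields on $\R^d$, with $\beta_j(0)=0$ and $\EE[\beta_j(x)-\beta_j(y)]^2=|x-y|$. All auxiliary Gaussian objects below are independent.

\step2 \emph{Upper bound.} Let $t=M\ell$. By \eqref{RSb} and Lemma~\ref{gauss}(i), we may restrict to $\omega\in\Pi^1_t(t)$ at a cost $Ct$. Put $D_j=\omega(j+1)-\omega(j)$ and $y_i=\omega(i\ell)$. The sequence $y=(y_i)_{i\le M}$ takes at most $(C\ell)^{dM}$ values.

On the $i$-th block, write the linear interpolation of the values $\omega(j)$ as
\[
i\ell+\ell s\mapsto y_i+\ell[p_is+h_i(s)],\qquad s\in[0,1],\quad h_i\in\cH_n .
\]
Then $\sum_{i<M}\int\|p_i+\dot h_i\|\le M$. For two paths with the same $y$,
\[
\int_0^t|\omega-\omega'|\le\ell^2\sum_i\int_0^1|h_i-h_i'|+\sum_j|D_j-D_j'| .
\]
For any two paths, $\int_0^tR_S(\omega-\omega')\le C\ell t$ by \eqref{RSb}. By \eqref{comp} and Sudakov--Fernique, the expected maximum of $B(\omega)$ is thus at most that of
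\[
\sigma\ell\sum_iW_i(h_i)+\sigma\sum_j\beta_j(D_j)+CB'(\omega)+C\sqrt{\ell t}\,\zeta_y ,
\]
where the $\zeta_y$ are standard Gaussians.

The second term contributes $O(t)$, since $\sum_j\|D_j\|\le t$ and $\EE\sup_x[\beta_j(x)-\|x\|]<\infty$. The third contributes $O(t)$ by Lemma~\ref{gauss}(ii). The fourth contributes $O(\sqrt{\ell t}\sqrt{Mn})=O(t\sqrt n)$. For the first, \eqref{scal} gives, for every $c>0$,
\[
n^{-3/4}\,\EE\max_\omega\sum_iW_i(h_i)\le cM+M\,\EE\sup_pU^c_n(p)=M(c+\Gamma^*_n/c).
\]
Hence $\alpha(R_S)\le2\sigma\sqrt{\Gamma_n^*}\,n^{3/4}+C\sqrt n$, and \eqref{limit} gives the upper bound in \eqref{link}.

\step3 \emph{Lower bound.} Let $h\in\cH_n$ with $\int\|\dot h\|\le1$, and put $\hat h(s)=\ell h(s/\ell)$. For $0\le j\le\ell$, let each coordinate of $\omega(j)$ be the last integer value taken by that coordinate of $\hat h$ up to time $j$. This rounding does not increase the length. So $\omega\in\Pi^1_\ell(\ell)$, and $z_j=\hat h(j)-\omega(j)\in[-1,1]^d$. By convexity,
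\[
\ell^2\int_0^1|h-h'|\le\sum_j|\omega(j)-\omega'(j)|+\sum_j|z_j-z_j'| .
\]
By \eqref{comp} and Sudakov--Fernique, the expected supremum of $\sigma\ell W(h)$ is at most that of
\[
B(\omega)+CB'(\omega)+C\ell^{-1/2}\sum_j\omega(j)\cdot\zeta_j+\sigma\sum_j\beta_j(z_j),
\]
where the $\zeta_j$ are standard Gaussian vectors. The last three terms each contribute $O(\ell)$. For the sum involving $\zeta_j$, this follows by summation by parts and Doob's inequality.

Since the limit in \eqref{alpha} is a supremum, we get $\sigma w_nn^{3/4}\le\alpha(R_S)+C$. Lemma~\ref{apriori}(iii) gives $\liminf_nw_n\ge2\sqrt{\Gamma(d)}$, which completes the proof of \eqref{link}.

\step4 By Proposition~\ref{univ} and \eqref{link},
\[
\mu(v)\sim2\sigma\sqrt{\Gamma(d)}\,\sqrt v\,[\log_2(1/v)]^{3/4},\qquad v\downarrow0 .
\]
By Lemma~\ref{dens}, both parts of Lemma~\ref{red} apply, with $\beta=3/4$. The limit in Theorem~\ref{th3}(ii) is therefore $\gamma^2\sigma^2\Gamma(d)(2/\log2)^{3/2}$. Insert the values of $\sigma^2$ and $\Gamma(1)$.
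\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CKM} R.~Carmona, L.~Koralov, S.~Molchanov, Asymptotics for the almost sure Lyapunov exponent for the solution of the parabolic Anderson problem, Random Oper.\ Stochastic Equations 9 (2001) 77--86.

\bibitem{CM} R.~Carmona, S.~Molchanov, Parabolic Anderson problem and intermittency, Mem.\ Amer.\ Math.\ Soc.\ 108 (1994), no.~518.

\bibitem{CMV} R.~Carmona, S.~Molchanov, F.~Viens, Sharp upper bound on the almost-sure exponential behavior of a stochastic parabolic partial differential equation, Random Oper.\ Stochastic Equations 4 (1996) 43--49.

\bibitem{Ch1} S.~Chatterjee, A simple invariance theorem, arXiv:math/0508213.

\bibitem{Ch2} S.~Chatterjee, An error bound in the Sudakov--Fernique inequality, arXiv:math/0510424.

\bibitem{COP} X.~Cheng, F.~Otto, M.~Palmieri, Asymptotics of a planar isoperimetric problem with a white-noise volume term, arXiv:2609.08726.

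\bibitem{CMS} M.~Cranston, T.~Mountford, T.~Shiga, Lyapunov exponents for the parabolic Anderson model, Acta Math.\ Univ.\ Comenianae 71 (2002) 163--188.

\bibitem{DEP} B.~Dembin, D.~Elboim, R.~Peled, Minimal surfaces in strongly correlated random environments, arXiv:2504.10379.

\bibitem{DW} J.~Ding, M.~Wirth, Correlation length of the two-dimensional random field Ising model via greedy lattice animal, Duke Math.\ J.\ 172 (2023) 1781--1811.

\bibitem{EHM1} D.~Erhard, F.~den Hollander, G.~Maillard, The parabolic Anderson model in a dynamic random environment: basic properties of the quenched Lyapunov exponent, Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ 50 (2014) 1231--1275.

\bibitem{EHM2} D.~Erhard, F.~den Hollander, G.~Maillard, The parabolic Anderson model in a dynamic random environment: space-time ergodicity for the quenched Lyapunov exponent, Probab.\ Theory Related Fields 162 (2015) 1--46.

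\bibitem{Fr} D.~Freedman, On tail probabilities for martingales, Ann.\ Probab.\ 3 (1975) 100--118.

\bibitem{GHM} J.~G\"artner, F.~den Hollander, G.~Maillard, Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment, in: Probability in Complex Physical Systems, Springer, 2012, 159--193; arXiv:1011.0541.

\bibitem{KS} H.~Kesten, V.~Sidoravicius, Branching random walk with catalysts, Electron.\ J.\ Probab.\ 8 (2003), no.~5.

\bibitem{KV} C.~Kipnis, S.R.S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, Comm.\ Math.\ Phys.\ 104 (1986) 1--19.

\bibitem{KMT} J.~Koml\'os, P.~Major, G.~Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF, I and II, Z.\ Wahrsch.\ Verw.\ Gebiete 32 (1975) 111--131 and 34 (1976) 33--58.

\bibitem{Kr} N.V.~Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations, St.\ Petersburg Math.\ J.\ 9 (1998) 639--650.

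\bibitem{LS} T.~Leighton, P.~Shor, Tight bounds for minimax grid matching with applications to the average case analysis of algorithms, Combinatorica 9 (1989) 161--187.

\bibitem{Lig} T.M.~Liggett, Interacting Particle Systems, Springer, 1985.

\bibitem{Me} P.-A.~Meyer, D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight, S\'eminaire de Probabilit\'es V, Springer, 1971, 191--195.

\bibitem{OP} F.~Otto, M.~Palmieri, Quantitative homogenization of the maximal action of curves in a Brownian potential, arXiv:2604.27519.

\bibitem{OPW} F.~Otto, M.~Palmieri, C.~Wagner, On minimizing curves in a Brownian potential, arXiv:2503.12471.

\bibitem{Tal} M.~Talagrand, Upper and Lower Bounds for Stochastic Processes, Springer, 2014.

\end{thebibliography}
\end{document}
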